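\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\title[Traces of automorphisms in Picard number two]{Traces of automorphisms of Calabi-Yau manifolds of Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso showed that a Calabi-Yau manifold of Picard number two has only finitely many automorphisms, unless its dimension is even and its top intersection form is a constant times a power of a quadratic form. We give a short proof which uses neither the nef cone nor eigenvectors. By the Cayley-Hamilton identity, only finitely many automorphisms of determinant one can have a given trace. In odd dimension, the same identity shows in one line that the trace divides twice the degree of the manifold.
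\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbf C$. Automorphisms of a projective manifold of Picard number two are usually studied through the two boundary rays of its nef cone, which may be irrational. One can ask whether these rays are needed.

\begin{question}\label{question}
Can the finiteness of the automorphism group be read off from a single ample line bundle and its pullbacks?
\end{question}

As in \cite{Og14}, we call a smooth projective variety $X$ a {\it Calabi-Yau manifold} if its canonical bundle is trivial and $h^1({\mathcal O}_X) = 0$. No condition is put on the fundamental group. The group ${\rm Pic}\,(X) \simeq {\rm NS}\,(X)$ is then finitely generated, and $\rho(X)$ denotes its rank. For $n = \dim X$, we write $(x^n)_X$ for the self-intersection number of a class $x$.

We answer Question (\ref{question}) by proving in this way the main theorem of Oguiso's paper (\cite[Theorem 1.2]{Og14}).

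\begin{theorem}[Oguiso]\label{main}
A Calabi-Yau manifold $X$ of dimension $n$ with $\rho(X) = 2$ has finite automorphism group in each of the following cases:
\begin{enumerate}
\item
$n$ is odd.
\item
$n$ is even, and $(x^n)_X$ cannot be written as $c\,q(x)^{n/2}$ with a real number $c$ and a real valued quadratic form $q$ on ${\rm NS}\,(X)$.
\end{enumerate}
\end{theorem}

The K3 surfaces of Wehler (\cite{We88}) show that the condition in (2) cannot be dropped.

The proof is in Section 3. Let $h$ be an ample class, and let $g$ be an automorphism acting on the Picard lattice with determinant $1$ and trace $t$. Everything is deduced from the relation
$$g^*h + (g^{-1})^*h = th\,\, .$$
It shows that $t$ determines the Hilbert polynomial of the graph of $(g, g^{-1})$, so that each trace occurs only finitely often. For odd $n$, reducing the relation modulo $t$ shows that {\it $t$ divides $2(h^n)_X$}, which finishes the proof. For even $n$, the trace has to be $2$, because a non-zero binary form has only finitely many roots.

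We compare this with the earlier proofs. Oguiso uses the strict convexity of the nef cone to diagonalize $(g^*)^2$ over $\mathbf R$. He determines the eigenvalues from the mixed intersection numbers of the two boundary rays, applies Burnside's theorem, and shows by means of the Hilbert scheme that the action on ${\rm NS}\,(X)$ has finite kernel (\cite[Sections 2, 3]{Og14}). The simplest version known to us is that of Lazi\'c and Peternell (\cite[Proposition 3.3, Lemma 3.4]{LP13}), which Zhang extended to singular varieties (\cite{Zh14}). It shortens the calculation and avoids Burnside's theorem, but it keeps the boundary rays, the eigenvalue calculation and the separate result on the kernel.

Here the Hilbert scheme argument, which was already needed for the kernel, does all the geometric work. No cone, real divisor class or eigenvalue appears. In odd dimension, what remains is one congruence. In even dimension, what remains is about as long as the calculation in \cite{LP13}, and the saving is that it needs no preparation on the nef cone.

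Several ingredients are borrowed. Bounding automorphisms through their graphs is the method of Fujiki and Lieberman (\cite{Fu78}, \cite{Li78}). Relations like the one displayed above are familiar from the theory of canonical heights (\cite{Si91}, \cite{Ka06}). One of them occurs in \cite[proof of Theorem 4.7]{LP13}, where it serves to show that an eigenvalue is a quadratic number. The binary form $\det(x, Ax)$ attached to $A \in {\rm SL}(2, {\mathbf Z})$ comes from the classical theory of automorphs. We have not seen the divisibility of $2(h^n)_X$ by the trace, or the resulting proof of Theorem (\ref{main}), elsewhere.

\section{Preliminaries.}

Two standard facts are needed, and neither involves the Picard number. The first is due to Grothendieck (\cite{Gr61}; see also \cite[Theorems I.1.4, I.2.8]{Ko96}).

\begin{theorem}\label{hilb}
Let $Y$ be a smooth projective variety with a very ample line bundle, and let $P$ be a polynomial. The closed subschemes of $Y$ with Hilbert polynomial $P$ are parametrized by a projective scheme. Its Zariski tangent space at a smooth subvariety $Z$ is $H^0(Z, N_{Z/Y})$, where $N_{Z/Y}$ is the normal bundle.
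\end{theorem}

A point with zero tangent space is isolated. So {\it only finitely many smooth subvarieties $Z \subset Y$ with a given Hilbert polynomial satisfy $H^0(Z, N_{Z/Y}) = 0$.}

The second fact is also used in \cite{Og14}, and we include its usual proof.

\begin{proposition}\label{fields}
If $X$ is a Calabi-Yau manifold, then $H^0(X, T_X) = 0$.
\end{proposition}

\begin{proof}
Put $n = \dim X$. As $K_X$ is trivial, Hodge symmetry and Serre duality give $h^0(T_X) = h^0(\Omega_X^{n-1}) = h^{n-1}({\mathcal O}_X) = h^1({\mathcal O}_X) = 0$.
\end{proof}

\section{Proof of Theorem (\ref{main}).}

Fix a Calabi-Yau manifold $X$ of dimension $n$ with $\rho(X) = 2$. Let $e$ be the order of the torsion subgroup of ${\rm Pic}\,(X)$. The subgroup $L := e\,{\rm Pic}\,(X)$ is isomorphic to ${\mathbf Z}^2$ and is stable under ${\rm Aut}\,(X)$. Choose a very ample $h \in L$, and put $d := (h^n)_X > 0$.

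The automorphisms acting on $L$ with determinant $1$ form a subgroup $G \subset {\rm Aut}\,(X)$ of index at most $2$. For $g \in G$, let $t(g) \in {\mathbf Z}$ be the trace of $g^*$ on $L$. The Cayley-Hamilton identity $(g^*)^2 - t(g)g^* + 1 = 0$ says that
\begin{equation}\label{ch}
g^*x + (g^{-1})^*x = t(g)\,x \quad \text{for all } x \in L\,\, .
\end{equation}

\begin{proposition}\label{trace}
\begin{enumerate}
\item
For each integer $t$, only finitely many $g \in G$ have $t(g) = t$.
\item
If $n$ is odd, then $t(g)$ divides $2d$ for every $g \in G$.
\item
If $n$ is even and $t(g) \neq 2$ for some $g \in G$, then $(x^n)_X = d\,q(x)^{n/2}$ for a rational quadratic form $q$ on $L_{\mathbf Q} = {\rm NS}\,(X)_{\mathbf Q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $g \in G$ of trace $t$, consider the graph
$$\Gamma_g := \{(p, g(p), g^{-1}(p))\, \vert\, p \in X\} \subset X \times X \times X\,\, .$$
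It determines $g$, and the first projection identifies it with $X$. By (\ref{ch}), the very ample line bundle ${\rm pr}_1^*h + {\rm pr}_2^*h + {\rm pr}_3^*h$ restricts on $\Gamma_g$ to $(1+t)h$. Thus all these graphs have the same Hilbert polynomial. The normal bundle of $\Gamma_g$ is $g^*T_X \oplus (g^{-1})^*T_X \simeq T_X \oplus T_X$, which has no non-zero section by Proposition (\ref{fields}). By Theorem (\ref{hilb}), there are only finitely many such graphs.

\medskip

(2) Put $t := t(g)$, $a := g^*h$ and $b := (g^{-1})^*h$, so that $a = th - b$ by (\ref{ch}). Intersection numbers are integral, multilinear and invariant under automorphisms. As $n$ is odd,
$$d = (a^n)_X = ((th - b)^n)_X \equiv -(b^n)_X = -d \pmod{t}\,\, .$$

\medskip

(3) The classes $h_k := (g^*)^kh$, $k \ge 0$, are ample with the same self-intersection number $d$, so two of them are proportional only if they are equal. If $h_i = h_j$ with $i < j$, then $g^*$ fixes the ample class $s := h_i + \cdots + h_{j-1}$, and (\ref{ch}) gives $2s = t(g)s$, contrary to $t(g) \neq 2$. Hence the $h_k$ are pairwise non-proportional. Taking determinants in any basis of $L$, define
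$$q(x) := \frac{\det(x, g^*x)}{\det(h_0, h_1)}\,\, .$$
Since $\det g^* = 1$, we have $q(h_k) = 1$ for all $k$. So the binary form $(x^n)_X - d\,q(x)^{n/2}$ of degree $n$ vanishes on the infinitely many lines ${\mathbf Q}h_k$, and it is therefore zero.
\end{proof}

In either case of Theorem (\ref{main}), the trace takes only finitely many values on $G$, by parts (2) and (3) of Proposition (\ref{trace}). By part (1), $G$ is finite, and hence so is ${\rm Aut}\,(X)$. This proves Theorem (\ref{main}). \qed

\begin{remark}\label{general}
This section uses only that ${\rm Pic}\,(X)$ is finitely generated of rank $2$ and that $H^0(X, T_X) = 0$. The proof therefore applies unchanged to every smooth projective variety with these two properties, over an algebraically closed field of any characteristic. For odd dimensional complex varieties, compare \cite[Corollary 1.5]{Zh14}.
\end{remark}

\end{document}
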